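\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\et}{\underline{\eta}}
\newcommand{\Dxp}{D_{\bx_p}}
\newcommand{\GSM}{\mathcal{GSM}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}

\title{A short proof of the Representation Formula for generalized partial-slice monogenic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Representation Formula of Xu and Sabadini recovers a generalized partial-slice monogenic function on a partially symmetric slice domain from its restriction to one slice. We prove it in a few lines: the even and odd parts of the restriction, suitably normalized, are harmonic, and their Cauchy data on $\R^{p+1}$ do not involve the slice. The only result quoted in the proof is the analyticity of harmonic functions. The argument applies unchanged to alternative algebras, and it also gives a formula on domains without symmetry. As a complement, we include brief proofs of the identity theorem, the maximum modulus principle, the Cauchy and Cauchy-Pompeiu formulas, and the Taylor and Laurent expansions.
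\end{abstract}
{\bf Keywords:}\quad Slice monogenic functions; monogenic functions; Representation Formula; harmonic functions; Clifford algebras\\
{\bf MSC (2020):}\quad Primary: 30G35; Secondary: 31B05

\section{Introduction}

Holomorphic functions have two well-known counterparts with values in a Clifford algebra. Monogenic functions solve one Cauchy-Riemann system in all the variables \cite{Brackx,Delanghe,Gurlebeck}. Slice monogenic functions \cite{CSS}, modelled on the slice regular functions of Gentili and Struppa \cite{Gentili-Struppa}, are holomorphic on each complex plane through the real axis.

In 2009, it was shown that a slice regular or slice monogenic function on an axially symmetric slice domain is given by an explicit formula in terms of its values on one such plane \cite{CGSS,Colombo-Sabadini}.

In 2023, Xu and Sabadini \cite{XS} placed both theories inside that of generalized partial-slice monogenic functions, where the real axis is replaced by $\R^{p+1}$. The central result of their paper is the Representation Formula \cite[Theorem 3.14]{XS}, from which its global Cauchy formula and its Taylor and Laurent expansions are obtained. Their proof has five steps:
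\begin{enumerate}
\item split the restriction to a slice into monogenic components;
\item invoke the identity theorem for monogenic functions vanishing on a hypersurface \cite[Theorem 9.27]{Gurlebeck};
\item deduce an identity theorem on slice domains;
\item verify, by commutation identities, that the right-hand side of the formula is generalized partial-slice monogenic, so that step 3 applies to it;
\item deduce that the two coefficients $F_1,F_2$ in the formula are independent of the slice.
\end{enumerate}

In 2024, Ghiloni and Stoppato \cite{Ghiloni-Stoppato} proved a Representation Formula for the wider class of $T$-regular functions, after developing polynomial expansions and an identity principle for that class.

In 2025 and 2026, the formula was extended to octonions \cite{XS-O} and to alternative $*$-algebras \cite{HSX}. There, steps 1 and 2 are replaced by a direct proof of the hypersurface theorem, and steps 3--5 are kept.

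In this paper we reverse the order and prove first that $F_1$ and $F_2$ are independent of the slice. They are harmonic, so it is enough to look at their values and normal derivatives on $\R^{p+1}$, and these can be read off from the defining equation. The formula then says only that a function is the sum of its even and odd parts. Steps 1--3 give way to a three-line lemma on harmonic functions, and the computation in step 4 disappears.

The ingredients are known. The lemma is the classical uniqueness in the Cauchy problem for the Laplacian. Harmonicity on slices is recorded in \cite{XS-O,HSX}, where it serves to prove the identity theorem. Harmonicity of $F_1$ and $F_2$ is derived in \cite{XS-FS} for functions already known to have the form $F_1+\om F_2$. Closest in spirit is the Cauchy-Kovalevskaya extension $\exp(r\om\Dxp)f_0$ of \cite{XS,XS-FS}, whose even and odd terms show the same independence at the level of power series. Our contribution is to use the Cauchy data of $F_1$ and $F_2$ as the entire proof, which we have not found in the literature.

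The paper is arranged as follows.

In Section 2, we fix the notation and state the one fact on harmonic functions that the main proof needs.

In Section 3, we prove the Representation Formula (Theorem \ref{RF}) and a version of it without symmetry (Theorem \ref{RF-three}).

In Section 4, we recover the other basic properties established in \cite{XS}. Nothing in that section is used in Section 3. The global differential operators and the conformal invariance, which \cite{XS} treats as complements, are not considered here.

\section{Preliminaries}

\subsection{Clifford algebras}

Fix integers $p\geq0$ and $q\geq1$. The real Clifford algebra $\R_{p+q}$ has generators $e_1,\ldots,e_{p+q}$ with $e_ie_j+e_je_i=-2\delta_{ij}$, and it carries the Euclidean norm of its standard basis. Put $e_0=1$ and identify $\R^{p+q+1}$ with the span of $e_0,\ldots,e_{p+q}$. Let $\R^{p+1}$ be the span of $e_0,\ldots,e_p$, and let $\Sp$ be the unit sphere in the span of $e_{p+1},\ldots,e_{p+q}$. Each $\om\in\Sp$ satisfies $\om^2=-1$ and anticommutes with $e_1,\ldots,e_p$. Every point of $\R^{p+q+1}$ can be written as
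$$\bx=\bx_p+r\om,\qquad \bx_p=\sum_{i=0}^px_ie_i,\quad r\in\R,\quad \om\in\Sp.$$
Note that $r$ may be negative. We write $\bx'=(\bx_p,r)\in\R^{p+2}$.

\subsection{Generalized partial-slice monogenic functions}

Given a domain $\Omega\subseteq\R^{p+q+1}$, a function $f:\Omega\to\R_{p+q}$ and $\om\in\Sp$, set
$$\Omega_{\om}=\{(\bx_p,r)\in\R^{p+2}:\bx_p+r\om\in\Omega\},\qquad f_{\om}(\bx_p,r)=f(\bx_p+r\om).$$
When convenient, we identify $\Omega_{\om}$ with the slice $\Omega\cap(\R^{p+1}\oplus\om\R)$. The following notions come from \cite{XS}.

\begin{definition}
The function $f$ is \emph{generalized partial-slice monogenic}, written $f\in\GSM(\Omega)$, if for every $\om\in\Sp$ the function $f_{\om}$ is of class $C^1$ on $\Omega_{\om}$ and
\begin{equation}\label{def}
D_{\om}f_{\om}:=\Dxp f_{\om}+\om\,\partial_rf_{\om}=0,\qquad\text{where }\Dxp=\sum_{i=0}^pe_i\partial_{x_i}.
\end{equation}
\end{definition}

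\begin{definition}
The domain $\Omega$ is a \emph{slice domain} if it meets $\R^{p+1}$ and every $\Omega_{\om}$ is connected. A set is \emph{p-symmetric} if it contains $\bx_p+r\Sp$ whenever it contains a point $\bx_p+r\om$.
\end{definition}

\subsection{Harmonic functions}

We use the following textbook fact, which combines Weyl's lemma with the analyticity of harmonic functions; see \cite[Section 4.4]{Hormander} and \cite[Chapter 1]{ABR}.

\medskip
\noindent{\bf (H)} \emph{A continuous function on an open subset of $\R^m$ which satisfies $\Delta h=0$ in the sense of distributions is real analytic.}
\medskip

Such functions are called harmonic, and for vector-valued functions this is meant componentwise. Since $e_1,\ldots,e_p,\om$ anticommute and have square $-1$, the Laplacian of $\R^{p+2}$ factors as
\begin{equation}\label{factor}
\Delta=\Delta_{\bx_p}+\partial_r^2=\overline{D}_{\om}D_{\om},\qquad \overline{D}_{\om}=\partial_{x_0}-\sum_{i=1}^pe_i\partial_{x_i}-\om\,\partial_r.
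\end{equation}
Hence $f_{\om}$ is harmonic whenever $f\in\GSM(\Omega)$.

\section{The Representation Formula}

For an open set $W\subseteq\R^{p+2}$, put $W^0=W\cap\{r=0\}$. The \emph{Cauchy data} of a function $h$ on $W$ are the pair $(h,\partial_rh)$ restricted to $W^0$.

\begin{lemma}\label{unique}
Let $W\subseteq\R^{p+2}$ be a domain with $W^0\neq\emptyset$. Two harmonic functions on $W$ with the same Cauchy data are equal.
\end{lemma}

\begin{proof}
Let $h$ be their difference. Vanishing on $W^0$ is preserved by $\partial_{x_0},\ldots,\partial_{x_p}$. Since $h=\partial_rh=0$ on $W^0$ and $\partial_r^{k+2}h=-\Delta_{\bx_p}\partial_r^kh$, induction on $k$ shows that every $\partial_r^kh$, and hence every partial derivative of $h$, vanishes on $W^0$. As $h$ is real analytic and $W$ is connected, $h=0$.
\end{proof}

\begin{theorem}[Representation Formula]\label{RF}
Let $\Omega\subseteq\R^{p+q+1}$ be a p-symmetric slice domain and $f\in\GSM(\Omega)$. The functions
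\begin{align*}
F_1(\bx_p,r)&=\tfrac12\big(f(\bx_p+r\et)+f(\bx_p-r\et)\big),\\
F_2(\bx_p,r)&=\tfrac12\,\et\,\big(f(\bx_p-r\et)-f(\bx_p+r\et)\big)
\end{align*}
are the same for all $\et\in\Sp$. For all $\om\in\Sp$ and $\bx_p+r\om\in\Omega$,
\begin{equation}\label{RF-eq}
f(\bx_p+r\om)=F_1(\bx_p,r)+\om F_2(\bx_p,r).
\end{equation}
\end{theorem}

\begin{proof}
By the hypotheses on $\Omega$, the set $W=\Omega_{\et}$ is a domain which is independent of $\et$, is invariant under $r\mapsto-r$, and has $W^0\neq\emptyset$. Write $F_1^{\et},F_2^{\et}$ for the two functions formed with $\et$. They are harmonic on $W$, because $f_{\et}(\bx_p,r)$ and its reflection $f_{\et}(\bx_p,-r)$ are.

Let $f_0$ be the restriction of $f$ to $\Omega\cap\R^{p+1}$. At $r=0$ we have
$$F_1^{\et}=f_0,\qquad \partial_rF_1^{\et}=0,\qquad F_2^{\et}=0,\qquad \partial_rF_2^{\et}=-\et\,\partial_rf_{\et}=\Dxp f_0,$$
the last equality being \eqref{def}. These data do not involve $\et$. By Lemma \ref{unique}, neither do $F_1^{\et}$ and $F_2^{\et}$.

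We may therefore compute $F_1$ and $F_2$ with $\et=\om$. Then \eqref{RF-eq} is the decomposition of $f_{\om}$ into its even and odd parts in $r$.
\end{proof}

This is the full statement of \cite[Theorem 3.14]{XS}. The rest of the paper consists of complements.

\begin{remark}
The proof uses only that the left multiplications by $e_1,\ldots,e_p,\om$ are anticommuting linear maps with square $-\mathrm{id}$. This remains true in an alternative algebra, where $a(bv)+b(av)=(ab+ba)v$. So the same words prove the formula over octonions \cite[Theorem 3.16]{XS-O} and over alternative $*$-algebras \cite[Theorem 2.18]{HSX}.
\end{remark}

\begin{remark}
Unique continuation cannot be avoided, because for $q\geq2$ the theorem implies Lemma \ref{unique} for every $W$ invariant under $r\mapsto-r$. Indeed, let $\Omega$ be the p-symmetric domain with slices $W$, and let $h$ be real-valued and harmonic with zero Cauchy data. Put $f=\overline{D}_{\om}h$ on one slice $\Omega_{\om}$ and $f=0$ elsewhere. Then $f$ vanishes on $\Omega\cap\R^{p+1}$, so $f\in\GSM(\Omega)$. Theorem \ref{RF} with $\et\neq\pm\om$ gives $f=0$. Thus $\nabla h=0$, and $h=0$.
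\end{remark}

The same argument works without symmetry. For quaternionic slice regular functions, results of this kind are due to Gentili and Stoppato \cite{Gentili-Stoppato} and to Dou, Ren and Sabadini \cite{DRS}.

\begin{theorem}[Representation Formula without symmetry]\label{RF-three}
Let $\Omega$ be any domain, $f\in\GSM(\Omega)$, and $\om,\om_1,\om_2\in\Sp$ with $\om_1\neq\om_2$. On every domain $W\subseteq\Omega_{\om}\cap\Omega_{\om_1}\cap\Omega_{\om_2}$ with $W^0\neq\emptyset$,
$$f_{\om}=f_{\om_1}+(\om-\om_1)(\om_1-\om_2)^{-1}(f_{\om_1}-f_{\om_2}).$$
\end{theorem}

\begin{proof}
By \eqref{def}, each $f_{\et}$ has Cauchy data $(f_0,\et\Dxp f_0)$. So both sides are harmonic with Cauchy data $(f_0,\om\Dxp f_0)$, and Lemma \ref{unique} applies.
\end{proof}

\section{Further properties}

We now prove the other basic results of \cite{XS}. The arguments are standard and are included for completeness. The first one follows \cite[Theorem 9.27]{Gurlebeck}.

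\begin{theorem}[Identity theorem]\label{identity}
Let $\Omega$ be a slice domain and $f,g\in\GSM(\Omega)$. If $f=g$ on a nonempty smooth $(p+1)$-dimensional manifold $M$ in some slice $\Omega_{\om}$, then $f=g$ on $\Omega$.
\end{theorem}

\begin{proof}
Suppose that $D_{\om}u=0$ and $u|_M=0$. At a point of $M$, let $n=\sum_{i=0}^pn_ie_i+n_{p+1}\om$ be a unit normal. The tangential derivatives of $u$ vanish, so $0=D_{\om}u=n\,\partial_nu$. Since $n$ is invertible, all first derivatives of $u$ vanish on $M$. They also lie in the kernel of $D_{\om}$, so by induction all derivatives of $u$ vanish on $M$, and $u=0$ by (H).

Taking $u=(f-g)_{\om}$, we get $f=g$ on $\Omega\cap\R^{p+1}$. This set is such a manifold in every slice, so $f=g$ on every slice.
\end{proof}

\begin{theorem}[Maximum modulus principle]
Let $\Omega$ be a slice domain and $f\in\GSM(\Omega)$. If $|f|$ has a local maximum in $\Omega$, then $f$ is constant.
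\end{theorem}

\begin{proof}
Let the maximum occur at $\bx\in\Omega_{\om}$, and put $c=f(\bx)$. On a small ball of the slice centered at $\bx$, the harmonic function $f_{\om}$ has mean $c$. So the mean of $|f_{\om}-c|^2$ equals that of $|f_{\om}|^2-|c|^2\leq0$. Hence $f_{\om}=c$ on the ball, and Theorem \ref{identity} applies.
\end{proof}

Let $E(\bx)=\sigma_{p+1}^{-1}\,\overline{\bx}/|\bx|^{p+2}$, where $\overline{\bx}=2x_0-\bx$ and $\sigma_{p+1}$ is the area of the unit sphere of $\R^{p+2}$. On each slice this is the classical Cauchy kernel, annihilated away from $0$ by $D_{\et}$ acting on either side. Let $V$ be a bounded domain of the slice, with smooth boundary and exterior unit normal $n$. The classical Cauchy-Pompeiu formula \cite[Theorem 9.5]{Brackx} states that, for $u\in C^1(\overline V,\R_{p+q})$ and $\bx\in V$,
\begin{equation}\label{CP}
u(\bx)=\int_{\partial V}E(\by-\bx)n(\by)u(\by)\,dS-\int_VE(\by-\bx)D_{\et}u(\by)\,dV.
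\end{equation}
For $\bx=\bx_p+r\om$ and $\by\in\R^{p+1}\oplus\et\R$, the kernel of \cite{XS} is
$$\mathcal{E}_{\by}(\bx)=\tfrac12(1-\om\et)E(\by-\bx_p-r\et)+\tfrac12(1+\om\et)E(\by-\bx_p+r\et).$$

\begin{theorem}[Cauchy and Cauchy-Pompeiu formulas]
Let $\Omega$ be a p-symmetric domain, and let $f$ have the form \eqref{RF-eq} with $F_1,F_2$ of class $C^1$, respectively even and odd in $r$. Let $V$ be as above, with $\overline V\subset\Omega_{\et}$. If $\bx=\bx_p+r\om$ and $\bx_p\pm r\et\in V$, then
$$f(\bx)=\int_{\partial V}\mathcal{E}_{\by}(\bx)n(\by)f(\by)\,dS-\int_V\mathcal{E}_{\by}(\bx)D_{\et}f_{\et}(\by)\,dV.$$
In particular, if $\Omega$ is also a slice domain, this holds for every $f\in\GSM(\Omega)$, and the volume integral is then zero.
\end{theorem}

\begin{proof}
Since $f(\bx_p\pm r\et)=F_1(\bx')\pm\et F_2(\bx')$, we have
\begin{equation}\label{two-point}
f(\bx)=\tfrac12(1-\om\et)f(\bx_p+r\et)+\tfrac12(1+\om\et)f(\bx_p-r\et).
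\end{equation}
Apply \eqref{CP} at the two points $\bx_p\pm r\et$. The last assertion follows from Theorem \ref{RF}.
\end{proof}

The series expansions need two further observations. First, left multiplication by an element of $\Sp$ preserves the norm. So \eqref{two-point} gives, for a p-symmetric slice domain $\Omega$ and a p-symmetric set $K\subset\Omega$,
\begin{equation}\label{sup}
\sup_K|g|\leq2\sup_{K\cap\Omega_{\et}}|g|,\qquad g\in\GSM(\Omega).
\end{equation}
Second, let $h$ be harmonic and bounded in the ball $|\bx'|<s$ of $\R^{p+2}$, and let $h_k$ be the part of degree $k$ of its Taylor series at $0$. The expansion of the Poisson kernel in zonal harmonics \cite[Chapter 5]{ABR} gives
\begin{equation}\label{hom}
h=\sum_{k=0}^{\infty}h_k,\qquad |h_k(\bx')|\leq C_p(k+1)^p\,(|\bx'|/s)^k\sup|h|.
\end{equation}

For $\kk\in\mathbb{N}^{p+1}$, let $\partial_{\kk}=\partial_{x_0}^{k_0}\cdots\partial_{x_p}^{k_p}$ and $\QQ_{\kk}=(-1)^{|\kk|}\partial_{\kk}E$. The Fueter polynomials $\PP_{\kk}$ of \cite{XS} are the symmetrized products of the variables $z_\ell=x_\ell+r\om e_\ell$ given by
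$$\frac{\zeta^k}{k!}=\sum_{|\kk|=k}t_0^{k_0}\cdots t_p^{k_p}\,\PP_{\kk}(\bx),\qquad \zeta=\sum_{\ell=0}^pt_\ell z_\ell,\quad t_\ell\in\R.$$
We use the familiar computation with monogenic plane waves; see \cite{Delanghe}. Put $t=\sum_\ell t_\ell e_\ell$. The derivatives $\partial_{x_\ell}\zeta=t_\ell$ and $\partial_r\zeta=\om t$ commute with $\zeta$, so
$$D_{\om}\zeta^k=k(t+\om^2t)\zeta^{k-1}=0.$$
Hence $\PP_{\kk}\in\GSM(\R^{p+q+1})$, and $\PP_{\kk}(\bx_p)=\prod_\ell x_\ell^{k_\ell}/k_\ell!$. In the same way, the variables $x_\ell+re_\ell\om$ give polynomials $\PP^R_{\kk}$ annihilated by $D_{\om}$ on the right.

\begin{theorem}[Taylor series]\label{Taylor}
If $f\in\GSM(B)$, where $B=\{|\bx|<\rho\}$, then
$$f(\bx)=\sum_{k=0}^{\infty}\sum_{|\kk|=k}\PP_{\kk}(\bx)\,\partial_{\kk}f(0),$$
uniformly on compact subsets of $B$.
\end{theorem}

\begin{proof}
Apply \eqref{hom} to $h=f_{\et}$ on smaller balls. Comparing degrees in $D_{\et}h=0$ gives $D_{\et}h_k=0$. Thus $h_k$ and $\sum_{|\kk|=k}\PP_{\kk}\,\partial_{\kk}f(0)$ both solve \eqref{def} on the slice, and they agree at $r=0$. So they have the same Cauchy data, and they coincide by Lemma \ref{unique}. This proves the expansion on one slice. Now apply \eqref{sup} to the remainders.
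\end{proof}

\begin{theorem}[Laurent series]
Let $\mathsf{A}=\{\rho_1<|\bx|<\rho_2\}$ with $0\leq\rho_1<\rho<\rho_2$, and let $S$ be the sphere $|\by|=\rho$ in the slice $\mathsf{A}_{\et}$, with $n=\by/|\by|$. If $f\in\GSM(\mathsf{A})$, then
$$f(\bx)=\sum_{k=0}^{\infty}\sum_{|\kk|=k}\PP_{\kk}(\bx)a_{\kk}+\sum_{k=0}^{\infty}\sum_{|\kk|=k}\QQ_{\kk}(\bx)b_{\kk},$$
where $a_{\kk}=\int_S\QQ_{\kk}\,nf\,dS$ and $b_{\kk}=\int_S\PP^R_{\kk}\,nf\,dS$. Both series converge uniformly on compact subsets of $\mathsf{A}$.
\end{theorem}

\begin{proof}
Let $\bx,\by$ lie in the slice of $\et$. Apply the one-slice part of the preceding proof, and its right-handed version, to $\bx\mapsto E(\by-\bx)$. This gives
$$E(\by-\bx)=\sum_{k=0}^{\infty}\sum_{|\kk|=k}\PP_{\kk}(\bx)\QQ_{\kk}(\by)=\sum_{k=0}^{\infty}\sum_{|\kk|=k}\QQ_{\kk}(\by)\PP^R_{\kk}(\bx).$$
By \eqref{hom}, the convergence is uniform for $|\bx|\leq s<s'\leq|\by|$. For $\rho_1<s_1<|\bx|<s_2<\rho_2$, formula \eqref{CP} and the oddness of $E$ give
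$$f(\bx)=\int_{|\by|=s_2}E(\by-\bx)\,nf\,dS+\int_{|\by|=s_1}E(\bx-\by)\,nf\,dS.$$
Insert the first expansion in the first integral. Insert the second, with $\bx$ and $\by$ exchanged, in the other. The resulting coefficients are independent of the radii by the divergence theorem, because $\QQ_{\kk}D_{\et}=\PP^R_{\kk}D_{\et}=D_{\et}f_{\et}=0$. This proves the claim on one slice.

Finally, $\mathsf{A}$ is a p-symmetric slice domain and every term lies in $\GSM(\mathsf{A})$. Apply \eqref{sup} to the differences of partial sums of each series, and then to the remainders.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} S. Axler, P. Bourdon, W. Ramey, \emph{Harmonic Function Theory}, 2nd ed., Graduate Texts in Mathematics 137, Springer, New York, 2001.

\bibitem{Brackx} F. Brackx, R. Delanghe, F. Sommen, \emph{Clifford Analysis}, Research Notes in Mathematics 76, Pitman, Boston, 1982.

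\bibitem{CGSS} F. Colombo, G. Gentili, I. Sabadini, D. C. Struppa, Extension results for slice regular functions of a quaternionic variable, \emph{Adv. Math.} 222 (2009), 1793--1808.

\bibitem{Colombo-Sabadini} F. Colombo, I. Sabadini, A structure formula for slice monogenic functions and some of its consequences, in \emph{Hypercomplex Analysis}, Trends in Mathematics, Birkh\"auser, Basel, 2009, 101--114.

\bibitem{CSS} F. Colombo, I. Sabadini, D. C. Struppa, Slice monogenic functions, \emph{Israel J. Math.} 171 (2009), 385--403.

\bibitem{Delanghe} R. Delanghe, F. Sommen, V. Sou\v{c}ek, \emph{Clifford Algebra and Spinor-Valued Functions}, Kluwer, Dordrecht, 1992.

\bibitem{DRS} X. Dou, G. Ren, I. Sabadini, Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions, \emph{J. Eur. Math. Soc.} 25 (2023), 3665--3694.

\bibitem{Gentili-Stoppato} G. Gentili, C. Stoppato, A local representation formula for quaternionic slice regular functions, \emph{Proc. Amer. Math. Soc.} 149 (2021), 2025--2034.

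\bibitem{Gentili-Struppa} G. Gentili, D. C. Struppa, A new theory of regular functions of a quaternionic variable, \emph{Adv. Math.} 216 (2007), 279--301.

\bibitem{Ghiloni-Stoppato} R. Ghiloni, C. Stoppato, A unified theory of regular functions of a hypercomplex variable, \emph{Bull. Sci. Math.} 209 (2026), 103794; arXiv:2408.01523.

\bibitem{Gurlebeck} K. G\"urlebeck, K. Habetha, W. Spr\"o{\ss}ig, \emph{Holomorphic Functions in the Plane and $n$-dimensional Space}, Birkh\"auser, Basel, 2008.

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{HSX} Q. Huo, I. Sabadini, Z. Xu, On the Fueter-Sce theorem and Cauchy-Kovalevskaya extensions over alternative $*$-algebras, arXiv:2603.15014.

\bibitem{XS} Z. Xu, I. Sabadini, Generalized partial-slice monogenic functions, \emph{Trans. Amer. Math. Soc.} 378 (2025), 851--883; arXiv:2309.03698.

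\bibitem{XS-FS} Z. Xu, I. Sabadini, On the Fueter-Sce theorem for generalized partial-slice monogenic functions, arXiv:2311.12545.

\bibitem{XS-O} Z. Xu, I. Sabadini, Generalized partial-slice monogenic functions: the octonionic case, arXiv:2503.12409.

\end{thebibliography}

\end{document}
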